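# Hausdorff measures of the special points of the Brownian net, and two conjectures of Schertzer, Sun and Swart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schertzer, Sun and Swart classified the points of the Brownian net into twenty types. We find the Hausdorff dimension of every type. For the twelve types that involve cluster points we prove sharp zero–infinity tests for Hausdorff measure. We also prove their conjecture on 3-connected points and disprove their conjecture on reflection points.

## 1. Results

Let $\mathcal N$ be the standard Brownian net [SS, NRS], and let $\mathcal W^l,\mathcal W^r$ be its webs of left-most and right-most paths. Dual objects carry hats. A path $\pi$ *enters* $z=(x,t)$ if its starting time $\sigma_\pi$ is less than $t$ and $\pi(t)=x$. Let $N_T$ be the union of the graphs of the net paths started at time $T$, and put $\xi^T_t=\{x:(x,t)\in N_T\}$.

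We name types as in [SSS]. The symbols before and after the comma list the classes of incoming and outgoing paths: l (left-most), r (right-most) or p (a pair). The symbol o means that no net path enters. The symbol n means that a net path enters, but no left-most or right-most path does. Subscripts record how incoming paths continue.

**Previous results.**

- The main theorem of [SSS] (Theorem 1.7) says that exactly twenty types occur, arranged in six groups. Meeting points (pp,p) and separation points (p,pp)$_s$ are countable. Section 1.5 of [SSS] poses three open problems: Conjecture 1.13, Conjecture 1.14, and the dimensions of the types.
- In the Brownian web, types $(1,1)$ and $(0,2)$ have dimension $3/2$, type $(1,2)$ has dimension $1$, and types $(2,1)$ and $(0,3)$ are countable [FINR, Theorem 3.12].
- Kou [K1] proved that the set of *times* at which $\xi^0_t$ has a cluster point has dimension $1/2$. Related results for a model of independent excursions are in [K2].

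To my knowledge, the three problems of [SSS] have remained open. We solve all three.

**Theorem 1.** Almost surely, the Hausdorff dimension of each type is as follows.

| Group | Types | Dimension |
|---|---|---|
| (1) | (o,p) | 2 |
| (1) | (p,p), (o,pp) | 3/2 |
| (1) | (p,pp)$_l$, (p,pp)$_r$ | 1 |
| (1), (2) | (pp,p), (o,ppp), (p,pp)$_s$ | 0 (countable) |
| (3) | (l,p), (r,p), (o,lp), (o,pr) | 1 |
| (4) | (l,pp)$_r$, (r,pp)$_l$, (p,lp)$_r$, (p,pr)$_l$ | 0 (uncountable) |
| (5) | (l,lp)$_r$, (r,pr)$_l$ | 0 (uncountable) |
| (6) | (n,p), (o,lr) | 1 |

This follows from a sharper result. A *gauge* is a continuous nondecreasing function $g:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Let $\mathcal P$ be the set of times $t$ at which none of the sets $\xi^T_t$, $T<t$, has an isolated point.

**Theorem 2.** Let $E$ and $\alpha$ be as in one of the following cases.

- **(a)** $E$ is the set of points of one type from group (3) or (6), and $\alpha=1$.
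- **(b)** $E$ is the time projection of a set in (a), or $E=\mathcal P$, and $\alpha=1/2$.
- **(c)** $E$ is the set of points of one type from group (4) or (5), or its time projection, and $\alpha=0$.

Let $g$ be a gauge. If $\int_0^1g(r)r^{-1-\alpha}dr<\infty$, then $\mathcal H^g(E)=0$ a.s.

If the integral diverges, then $\mathcal H^g(E)=\infty$ a.s., provided that near zero $g(r)/r^\beta$ is nonincreasing for some $\beta<\alpha+\frac12$ and, in case (a), $g(r)/r$ is monotone.

For example, the gauge $r^\alpha(\log 1/r)^{-q}$ gives infinite measure for $0<q\le1$ and zero measure for $q>1$. Part (b) sharpens Kou's theorem to an integral test. It also shows that the same test holds for the times at which *every* point is a cluster point.

A point of $N_s\cap(\mathbb R\times(s,u))$ is *3-connected to $s$ and $u$* if at least three points must be removed from $N_s$ to disconnect it from the lines $t=s$ and $t=u$.

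**Theorem 3.** Conjecture 1.13 of [SSS] is true. Almost surely, for all $-\infty\le s<u\le\infty$, the points 3-connected to $s$ and $u$ form a locally finite subset of $\mathbb R\times(s,u)$, and each is a meeting point or a separation point.

**Theorem 4.** Conjecture 1.14 of [SSS], on reflection points, fails almost surely. Its statement is recalled in Section 7.

The covering in Section 3 is close to Kou's. Lemma 4.1 is in the spirit of the mass transference principle [BV] and of the energy method for limsup sets [PR]. The construction of special points by nesting intervals comes from [SSS].

## 2. Preliminaries

A path is *rational* if it starts in $\mathbb Q^2$. We use the following known facts.

**(F1) Webs** [SS, Section 3]. Paths of one web coalesce when they meet after their starting times. They do not cross paths of the dual web, and spend zero Lebesgue time with them. After an arbitrarily short time, any web path coincides with a rational path started arbitrarily close to it.

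**(F2) The net** [SS, Propositions 1.4 and 1.8; SSS, Lemma 2.13(a)]. The net is closed, and is closed under hopping between two paths at a point that both enter. Net paths cannot cross left-most paths from right to left, or right-most paths from left to right. If $\hat r\in\hat{\mathcal W}^r$ starts at $(\hat x,\hat t)$ and $\pi\in\mathcal N$ has $\pi(\hat t)>\hat x$, then $\pi\ge\hat r$ on $[\sigma_\pi,\hat t]$.

Disjoint time slabs are independent, and we write $\mathcal F_t$ for the past up to time $t$. Reflection in space exchanges left and right in law. Rotation by $180^\circ$ exchanges forward and dual objects in law.

**(F3) Cluster points** [SSS, Theorem 1.7 and Lemma 3.7; SS, Proposition 1.12]. For $T<t$, a point $x\in\xi^T_t$ is isolated from the left (right) if and only if a left-most (right-most) path enters $(x,t)$. Points of types (l,·), (r,·) and (n,·) are called *cluster points*.

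The three types (l,·) are distinguished by their incoming dual paths. Type (l,p) has none. Type (l,pp)$_r$ has both an $\hat l$ and an $\hat r$. Type (l,lp)$_r$ has an $\hat l$ but no $\hat r$. In the last two cases $\hat l\le l$, where $l$ is the incoming left-most path.

For fixed $t$, all points of $\xi^T_t$ have type (p,p). The intensity of $\xi^T_t$ is bounded when $t-T$ is bounded away from zero.

**(F4) Left-right pairs** [SS, Section 2]. The left-most and right-most paths $L\le R$ from a fixed point form the unique weak solution of
$$dL=1_{L\ne R}\,dB^l+1_{L=R}\,dB^s-dt,\qquad dR=1_{L\ne R}\,dB^r+1_{L=R}\,dB^s+dt,$$
with independent Brownian motions $B^l,B^r,B^s$. A left-most path started to their left follows an independent Brownian motion with drift $-1$ until it meets $L$.

**(F5) Contact measure** [STW; SSS, Lemma 4.2; SSS2, Section 3]. Given finitely many left-most paths from fixed points, dual left-most paths are coalescing Brownian motions reflected off them. If $\hat l$ starts at a fixed time and at a fixed distance from such a path $l$, then $|l-\hat l|/\sqrt2$, read backwards, is a reflected Brownian motion.

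Let $\ell$ be the intersection local time measure of $\mathcal W^l$ and its dual. The *contact measure* of $l$ and $\hat l$ is the time projection of $\ell$ restricted to $l\cap\hat l$. It is a constant multiple of the local time of $|l-\hat l|$ at zero. For fixed starting points, it charges every open interval containing a contact time.

**(F6) Marking** [NRS; SSS2, Theorem 4.4 and Proposition 4.5]. A point $w$ has type $(1,2)_l$ in $\mathcal W^l$ if some $l$ and $\hat l$ enter it with $l\le\hat l$. A second left-most path $l_w\ge\hat l$, the *branch*, then starts at $w$.

Given $\mathcal W^l$, the set $S$ of separation points is a Poisson process on these points with intensity $\ell$, suitably normalized. The net is the closure of the set of paths that follow $\mathcal W^l$ and take the branch at finitely many points of $S$.

We also need two elementary estimates.

**Lemma 2.1.** Start $(L,R)$ at the origin and let $h\le1$. Let $B$ be the event that $L<R$ on $[h,2h]$, and let $\Delta=\sup_{[0,5h]}(|L|+|R|)$. Then $\mathbb P(B)\le C\sqrt h$ and $\mathbb E[\Delta;B]\le Ch$.

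*Proof.* Write $D_t=R_t-L_t=M_t+2t$. The martingale $M$ has quadratic variation $2A_t$, where $A_t=\int_0^t1_{D_s>0}ds$. Thus $M_t=W(2A_t)$ for a Brownian motion $W$. Since $D\ge0$, the event $A_{5h}\ge a$ forces $W\ge-10h$ on $[0,2a]$. Hence
$$\mathbb P(A_{5h}\ge a)\le Ch/\sqrt a.$$
This gives $\mathbb P(B)\le C\sqrt h$ and $\mathbb EA_{5h}\le Ch^{3/2}$. Doob's inequality gives $\mathbb E\sup_{[0,5h]}D^2\le Ch^{3/2}$, so $\mathbb E[\sup_{[0,5h]} D;B]\le Ch$ by Cauchy–Schwarz.

A solution of (F4) can be built from $D$ by letting $L+R$ be the integral of $(2+2\cdot1_{D=0})^{1/2}$ against an independent Brownian motion. By weak uniqueness, $\mathbb E[\sup_{[0,5h]}|L+R|\mid D]\le C\sqrt h$. The bound on $\Delta$ follows. ∎

**Lemma 2.2.** Almost surely, for every bounded set there is $C<\infty$ such that
$$|\pi(t)-\pi(s)|\le C\sqrt\eta\,\log(1/\eta)$$
whenever $\pi\in\mathcal N$, the point $(\pi(s),s)$ is in the set, $|t-s|\le\eta$, and $\eta$ is small.

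*Proof.* Start left-most and right-most paths from the grid $n2^{-n/2}\mathbb Z\times2^{-n}\mathbb Z$ in a slightly larger set. By Gaussian tails and Borel–Cantelli, for large $n$ none moves more than $n2^{-n/2}$ in time $2^{1-n}$. By (F2), these paths confine all net paths. ∎

## 3. The convergent cases of Theorem 2

For a dyadic time $s$ and $y\in\xi^T_s$, let $B(y,s)$ and $\Delta(y,s)$ be the quantities of Lemma 2.1 for the pair started at $(y,s)$, translated to the origin.

**Lemma 3.1.** If a net path $\pi$ enters a cluster point $(x,t)$, then for infinitely many $h=2^{-n}$ there is $s\in h\mathbb Z$ such that $t\in[s,s+5h]$ and $B(\pi(s),s)$ occurs.

*Proof.* Take a dyadic $s_0<t$ close to $t$. The pair $(L_0,R_0)$ from $(\pi(s_0),s_0)$ encloses $\pi$. Since $(x,t)$ is a cluster point, $L_0(t)<R_0(t)$. Let $a$ be the last time before $t$ at which $L_0=R_0$. Choose $h$ and $s$ with $2h<t-a\le4h$ and $s\le a<s+h$.

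The pair $(L,R)$ from $(\pi(s),s)$ satisfies $L(a)\le L_0(a)=R_0(a)\le R(a)$. By coalescence, $L\le L_0<R_0\le R$ on $(a,t]$, and this interval contains $[s+h,s+2h]$. Now let $s_0\uparrow t$. ∎

**Cases (a) and (b).** By symmetry, it suffices to treat the cluster points of $N_T$ in a compact subset of $\mathbb R\times(T,\infty)$, for rational $T$. For infinitely many $n$, each such point lies in a rectangle
$$[y-\Delta(y,s),\,y+\Delta(y,s)]\times[s,s+5h]$$
for which $B(y,s)$ occurs. Here $y\in\xi_s^T$, and $(y,s)$ lies in a slightly larger compact set.

Such a rectangle is covered by $C(1+\Delta/\sqrt h)$ sets of diameter $\sqrt h$. By (F3) and Lemma 2.1, the expected number of these sets at level $n$ is at most $Ch^{-1}\sqrt h=C2^{n/2}$.

So the cluster points are $\mathcal H^g$-null if $\sum2^{n/2}g(2^{-n/2})<\infty$. Their projection, which contains $\mathcal P$, is null if $\sum2^{n/2}g(2^{-n})<\infty$. These are the stated integral conditions.

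**Case (c).** By symmetry, (F1) and (F3), it suffices to treat cluster points on $l\cap\hat l$, for fixed rational paths, on the event $\hat l\le l$. Restrict time to a compact interval strictly between their starting times. Apply Lemma 3.1 with $\pi=l$, and put $u=s+5h$.

The Gaussian variable $\hat l(u)$ is independent of $\mathcal F_u$. So $Y=l(s)-\hat l(u)$ has a bounded conditional density given $\mathcal F_u$. Also $Y\ge-\Delta$ when $\hat l\le l$.

Suppose that $\hat l$ touches $l$ during $[s,u]$ and that $Y>3\Delta$. Then the left-most path from $(l(s)-2Y/3,s)$ moves a distance $Y/3$ by time $u$, and does so before meeting $l$. Otherwise it would separate $\hat l$ from $l$. By (F4) and Lemma 2.1, the probability that $B(l(s),s)$ occurs and $\hat l$ touches $l$ from the left during $[s,u]$ is at most
$$C\,\mathbb E[\Delta;B]+C\,\mathbb P(B)\int_0^\infty\mathbb P\Big(\sup_{t\le5h}|W_t-t|\ge y/3\Big)dy\le Ch.$$

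The expected number of rectangles at each level is therefore bounded. By Lemma 2.2, their diameters are eventually at most $h^{1/3}$. The condition $\sum g(2^{-n/3})<\infty$ is equivalent to $\int_0^1g(r)\,dr/r<\infty$. This proves the claim for the set, and hence for its projection. ∎

## 4. A covering lemma

Let $\mu$ be a finite measure on a compact interval, and let $\gamma$ be a continuous map from that interval to $\mathbb R^d$. Write $|A|_\gamma=\operatorname{diam}\gamma(A)$. Assume that $\mu(\gamma^{-1}\partial Q)=0$ for every axis-parallel cube $Q$, and that
$$\iint\frac{\mu(ds)\mu(dt)}{g(|\gamma(s)-\gamma(t)|)}<\infty.\tag{4.1}$$
Call $O\subset\mathbb R^d$ *small* if it is a union of open axis-parallel cubes $Q_i$ with $\sum g(\operatorname{diam}Q_i)<\infty$.

**Lemma 4.1.** For each $n$, let $\mathcal J_n$ be a finite family of disjoint intervals. Mark all these intervals independently, where $J\in\mathcal J_n$ is marked with probability $p_J\ge p_n>0$. Suppose that, for some $c>0$ and $b_n>0$:

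1. $\liminf_n\mu(V\cap\bigcup\mathcal J_n)\ge c\mu(V)$ for every open $V$;
2. $\mu(J\cap A)\le b_n\,g(|A|_\gamma)$ for all $J\in\mathcal J_n$ and Borel $A$;
3. $\sum p_n/b_n=\infty$.

Then almost surely the following holds for all open $U$ and all small $O$. If $\mu(U\setminus\gamma^{-1}O)>0$, then for arbitrarily large $n$ some marked $J\in\mathcal J_n$ has $\mu((J\cap U)\setminus\gamma^{-1}O)>0$.

*Proof.* Put $a_n=p_n/b_n$. Choose disjoint finite sets of indices $\Gamma_k\subset[k,\infty)$ with $\Sigma_k:=\sum_{n\in\Gamma_k}a_n\ge k^2$. For $n\in\Gamma_k$ and $J\in\mathcal J_n$, put
$$m_J=\frac{a_n1_{\{J\text{ marked}\}}}{\Sigma_k\,p_J}\,\mu|_J,$$
and let $\nu_k$ be the sum of these measures. Then $\mathbb E\nu_k\le\mu$ and $m_J(A)\le g(|A|_\gamma)/\Sigma_k$.

It follows that $\operatorname{Var}\nu_k(V)\le C/k^2$. Apply Borel–Cantelli to the whole interval and to finite unions of rational intervals, and use condition 1. Almost surely, the total masses of the $\nu_k$ are bounded and
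$$\liminf_k\nu_k(V)\ge c\mu(V)\quad\text{for all open }V.\tag{4.2}$$

Define the off-diagonal energy
$$\mathcal E_k(A)=\sum_{J\ne J'}\iint_{A\times A}\frac{m_J(ds)\,m_{J'}(dt)}{g(|\gamma(s)-\gamma(t)|)},$$
summing over the intervals used in $\nu_k$. By independence, its expectation is at most (4.1). By Fatou's lemma, its value on the whole interval is a.s. bounded along a subsequence.

Separating the diagonal terms gives
$$\nu_k(A)^2\le g(|A|_\gamma)\big(\nu_k(A)+\mathcal E_k(A)\big).$$
Let $O=\bigcup Q_i$ be small. Make the sets $\gamma^{-1}Q_i$, $i>m$, disjoint and apply Cauchy–Schwarz. Along the subsequence,
$$\nu_k\Big(\bigcup_{i>m}\gamma^{-1}Q_i\Big)\le C\Big(\sum_{i>m}g(\operatorname{diam}Q_i)\Big)^{1/2}.\tag{4.3}$$

Let $\delta=\mu(U\setminus\gamma^{-1}O)>0$. Choose $m$ so that the right side of (4.3) is less than $c\delta/2$. The open set $V=U\setminus\bigcup_{i\le m}\gamma^{-1}\overline Q_i$ has $\mu(V)\ge\delta$. By (4.2) and (4.3), $\nu_k(U\setminus\gamma^{-1}O)>0$ for arbitrarily large $k$. This is the claim. ∎

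**Lemma 4.2.** If $\mu\ne0$ and $\mathcal H^g(E)<\infty$, then there is a small $O\supset E$ such that the complement of $\gamma^{-1}O$ has positive $\mu$-measure.

*Proof.* For every $\delta>0$, the set $E$ has a cover by open cubes of diameter at most $\delta$ with $\sum g(\operatorname{diam}Q_i)\le C$, where $C$ does not depend on $\delta$. By Cauchy–Schwarz as above, $\mu(\gamma^{-1}O)^2$ is at most $C$ times the part of (4.1) where $|\gamma(s)-\gamma(t)|\le\delta$. This tends to zero with $\delta$. ∎

## 5. Marked intervals

Fix a rational left-most path $l$, translated to start at the origin, and a rational $v>0$. The intervals of generation $n$ are $I=[s,s+h]\subset[0,v]$, with $h=3^{-n}v$ and $s\in h\mathbb Z$. Let $J=J(I)$ be the open middle third of $I$.

Let $l_I$ be the left-most path from $(l(s)+\sqrt h,s)$, and let $c_I$ be the time at which it merges with $l$. If $c_I\in(s+2h/3,s+h)$, define two sets of $(1,2)_l$ points $w$, writing $t_w$ for the time of $w$:

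- $Z_I$ consists of those on $l$ with $t_w\in(s,s+h/3)$ and $l_w(s+h/3)=l_I(s+h/3)$.
- $Z'_I$ consists of those on $l_I$ with $t_w\in J$ and $l_w>l_I$ on $(t_w,s+h)$.

Otherwise let both sets be empty.

*All these sets are disjoint.* The branch from $w\in Z_I$ rejoins $l$ after a time in $(h/3,h)$, so $w$ determines $I$. The sets $Z'_I$ lie off $l$. If $Z'_I$ met $Z'_{I'}$ with $I'$ shorter than $I$, then $c_I=c_{I'}$ by coalescence. But $I'\subset\overline{J(I)}$ in that case, so $c_{I'}<c_I$.

Call $I$ *marked* if $S\cap Z_I\ne\emptyset$. By (F6), given $\mathcal W^l$ and the points of $S$ off $l$, the intervals of all generations are marked independently. By (F6), (F2) and Lemma 2.2, marks have the following consequence.

> **(M)** If $I$ is marked and $l$ lies in $N_T$ during $I$, then $l_I(t)\in\xi^T_t$ and $l_I(t)>l(t)$ for $t\in J(I)$. The difference $l_I(t)-l(t)$ tends to zero uniformly as $h\to0$.

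In particular, if $t$ lies in the middle thirds of infinitely many marked intervals, then $(l(t),t)$ has type (l,·).

Let $\omega_I$ be the left web and its dual in the slab $\mathbb R\times I$, seen from $(l(s),s)$, with the drift removed, and rescaled diffusively to unit duration. The $\omega_I$ have a common law, and those of one generation are independent. The variables $\ell(Z_I)/\sqrt h$ and $\ell(Z'_I)/\sqrt h$ are functions of $\omega_I$.

In the unit configuration $I=[0,1]$, let $\mu^y$ be the contact measure of $l$ and the dual path from $(l(1)-y,1)$.

**Lemma 5.1.** For almost every $y>0$, with positive probability, $\ell(Z_I)$, $\ell(Z'_I)$ and $\mu^y(J)$ are all positive.

*Proof.* Condition on $l$ and $l_I$, on the event $c_I\in(2/3,1)$. Take three dual paths:

- the path from $(l(1)-y,1)$;
- a rational path $\hat p$ started strictly between $l$ and $l_I$ at time $2/3$;
- a rational path $\hat q$ started strictly to the right of $l$ at time $1$.

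The forward paths separate them, so down to time $0$ they are independent reflected Brownian motions. With positive probability, the first touches $l$ during $J$, the path $\hat q$ touches $l_I$ during $J$, and $\hat p$ touches $l_I$ during $(1/6,1/3)$ and $l$ during $(0,1/6)$.

The contacts of $\hat q$ with $l_I$ during $J$ belong to $Z'_I$, because their branches stay to the right of $\hat q$. The contacts of $\hat p$ with $l$ during $(0,1/6)$ belong to $Z_I$, because their branches are squeezed between $\hat p$ and $l_I$. Now use (F5). ∎

Fix $\theta\in(0,1/2)$ and a large constant $K$. Call $I$ *good* if $\ell(Z_I),\ell(Z'_I)\ge\sqrt h/K$ and
$$\operatorname{Leb}\{t\in I':l(t)+t\in A\}\le K|A|\sqrt h\,(|I'|/h)^\theta\tag{5.1}$$
for all intervals $I'\subset I$ and $A\subset\mathbb R$. For a contact measure $\mu$, call $I$ *$\mu$-good* if in addition
$$\mu(I')\le K\sqrt h\,(|I'|/h)^\theta\quad\text{for all intervals }I'\subset I.\tag{5.2}$$
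Brownian local time is $\theta$-Hölder in time, uniformly in space. So by Lemma 5.1 we can fix $K$ such that
$$f(y):=\mathbb E\big[\mu^y(J);\ [0,1]\text{ is }\mu^y\text{-good}\big]$$
is positive on a set of positive Lebesgue measure. In particular, intervals are good with a fixed positive probability.

We now apply Section 4, in three settings that match the cases of Theorem 2.

- **(A)** $\mu$ is Lebesgue measure on $[0,v]$, and $\gamma(t)=(l(t),t)$.
- **(B)** $\mu$ is Lebesgue measure on $[0,v]$, and $\gamma(t)=t$.
- **(C)** $\gamma(t)=t$, and $\mu$ is the contact measure of $l$ and a rational $\hat l\le l$ started at time $v$. We also allow the restriction of this measure to $\{t:\hat r(t)=l(t)\}$, where $\hat r$ is a rational dual right-most path started strictly to the left of $l$.

Given a small set $O$, call an open set $U$ *live* if $\mu(U\setminus\gamma^{-1}O)>0$.

**Proposition 5.2.** Let $g$ satisfy the divergence hypotheses of the corresponding case of Theorem 2. Almost surely, for all the rational data above and all small $O$, the following holds. Every live set contains the closure of a live interval that lies in the middle third of an arbitrarily short marked interval.

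*Proof.* Choose $\theta$ with $\beta<\alpha+\theta$. Condition on $\mathcal W^l$ and on the points of $S$ off $l$. We apply Lemma 4.1 to the middle thirds of the good intervals, or of the $\mu$-good intervals in setting (C), for large $n$. We may take $p_n=c\sqrt h$.

The energy (4.1) is finite because $g(r)\ge cr^\beta$ near zero, while $\mu(A)\le C|A|_\gamma^{\alpha+\theta}$. In settings (A) and (C), the latter bound comes from the Hölder continuity of local time. Boundaries of cubes are null. It remains to check conditions 1–3.

*Conditions 2 and 3.* Put $r=|A|_\gamma$. In setting (B), $\mu(J\cap A)\le\min(r,h)\le hg(r)/g(h)$. So $p_n/b_n=c\,g(h)/\sqrt h$, which is not summable.

In setting (C), (5.2) gives $b_n=K\sqrt h/g(h)$. So $p_n/b_n=c\,g(h)$, which is not summable.

In setting (A), (5.1) gives
$$\mu(J\cap A)\le\min\big\{h,\ 2Kr\sqrt h\,\min(1,r/h)^\theta\big\}.$$
Put $\phi(r)=g(r)/r$. Considering the ranges $r\le h$, $h\le r\le\sqrt h$ and $r\ge\sqrt h$, we may take
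$$b_n=2K\sqrt h\big/\min\{\phi(h),\phi(\sqrt h)\}.$$
Since $\phi$ is monotone and $\int_0^1\phi(r)\,dr/r=\infty$, condition 3 holds.

*Condition 1 in settings (A) and (B).* The intervals of one generation are good independently, with a fixed positive probability. Chebyshev's inequality and Borel–Cantelli give the condition for rational intervals $V$, and hence for all open $V$.

*Condition 1 in setting (C).* First let $\mu$ be the contact measure of $l$ and the dual path $\hat l_v$ that starts at $(l(v),v)$ on the left of $l$. Put $X=l-\hat l_v$. Fix a generation, and let $\mathcal G_u$ be generated by its configurations $\omega_I$ with $I\subset[u,v]$. Then $X|_{[u,v]}$ is $\mathcal G_u$-measurable. For $I=[u-h,u]$ with $u<v$,
$$\mathbb E\big[\mu(J(I))1_{\{I\ \mu\text{-good}\}}\mid\mathcal G_u\big]=\sqrt h\,f(X_u/\sqrt h).$$

Let $I^+=[u+h,u+2h]\subset[0,v]$, and let $q$ be the conditional probability, given $\mathcal G_{u+2h}$, that $X$ vanishes somewhere in $I^+$. The strong Markov property of $X$ in backward time gives
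$$\mathbb E[\mu(I^+)\mid\mathcal G_{u+2h}]\le Cq\sqrt h,\qquad
\mathbb E[f(X_u/\sqrt h)\mid\mathcal G_{u+2h}]\ge q\inf_{1\le t\le2}\mathbb Ef(\sqrt2|W_t|).$$
The infimum is positive. So, for a constant $c>0$, the $\mathcal G_{u-h}$-measurable variable
$$Y_I=\mu(J(I))1_{\{I\ \mu\text{-good}\}}-c\mu(I^+)$$
has nonnegative conditional mean given $\mathcal G_{u+2h}$.

Subtract these conditional means. Along every third interval, the resulting variables are martingale differences. The Markov property also gives $\mathbb E\mu(I)^2\le C\sqrt h\,\mathbb E\mu(I)$, so $\sum_I\mathbb EY_I^2\le C\sqrt h$. By Borel–Cantelli, $\liminf_n\sum_{I\subset V}Y_I\ge0$ for every rational interval $V$. Since $\mu$ has no atoms, this proves condition 1.

By outer regularity, condition 1 extends to all Borel sets $V$. Hence conditions 1–3 pass to every restriction of $\mu$. The contact measure of $l$ and $\hat l$ is such a restriction, since $\hat l$ coalesces with $\hat l_v$ no later than its first contact with $l$.

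*Measurability of $\hat r$.* We must finally check that the set $\{\hat r=l\}$ is determined by the data on which we conditioned. Let $\hat r$ start at $(\hat x,\hat t)$, with $\hat x<l(\hat t)$. For $0<t<\hat t$,
$$\hat r(t)=\inf\{\pi(t):\pi(\hat t)>\hat x\},$$
where $\pi$ ranges over paths from time $t$ that follow $\mathcal W^l$ and take finitely many branches at points of $S$.

Indeed, each such path has $\pi(t)\ge\hat r(t)$ by (F2). Conversely, a right-most path started just before time $t$ and just to the right of $\hat r$ stays to its right and misses the rational point $(\hat x,\hat t)$. By (F6), it is a limit of paths with finitely many branchings.

We may make each $\pi$ follow $l$ from their first meeting onwards. This preserves $\pi(\hat t)>\hat x$. So the infimum can be computed without the points of $S$ on $l$. ∎

## 6. The divergent cases, and Theorem 1

Suppose that $\mathcal H^g(E)<\infty$. Lemma 4.2 gives a small $O\supset E$ and a live interval. We construct live intervals $U_k$, with $\overline U_{k+1}\subset U_k$, that shrink to a time $t$. Since $O$ is open, $\gamma(t)\notin O$. Also $t\in\operatorname{supp}\mu$. In each case we arrange that the limit belongs to $E$, which is a contradiction. By symmetry, five cases suffice.

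**Type (l,p) and its projection.** Use setting (A) or (B). At each step, apply Proposition 5.2. The contact sets of $l$ with the rational dual left-most paths form a countable family of closed Lebesgue-null sets. At step $k$, shrink the live interval further so that its closure avoids the $k$th of them.

By (M), the point $(l(t),t)$ has type (l,·). By (F1), no dual left-most path enters it. So it has type (l,p).

**The set $\mathcal P$.** Use setting (B). List the rational left-most paths so that each appears infinitely often. When the turn of $l$ comes, shrink the live interval so that its closure avoids $\sigma_l$. If it lies after $\sigma_l$, apply Proposition 5.2 to $l$.

At the limit time $t$, every left-most path started before $t$ is at a point of type (l,·). So $t\in\mathcal P$ by (F3).

**Type (l,lp)$_r$ and its projection.** Use setting (C), for a rational pair $\hat l\le l$ with nonzero contact measure. It suffices to treat the projection, since projecting does not increase $\mathcal H^g$.

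Rotation by $180^\circ$ exchanges the roles of $l$ and $\hat l$, and preserves their order and their contact measure. So we can alternate Proposition 5.2 with its rotated version. The limit point has type (l,·) in both $\mathcal N$ and $\hat{\mathcal N}$. Hence it has type (l,lp)$_r$.

**Type (l,pp)$_r$ and its projection.** Take the same pair. Its contact measure is Hölder, so by Section 3 it does not charge the projections of groups (4) and (5). Almost every contact point therefore has type (p,pp)$_r$.

At such a point, some incoming $\hat r$ satisfies $\hat r\le\hat l\le l$ on a short interval above the point. By (F1), we may take $\hat r$ rational and started strictly to the left of $l$. So for one such $\hat r$, the restricted measure in setting (C) is nonzero.

Apply Lemma 4.2 and Proposition 5.2 with this measure. The limit point has type (l,·), and both $\hat l$ and $\hat r$ enter it. Hence it has type (l,pp)$_r$.

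**Type (n,p) and its projection.** Here we nest rectangles. Obtain $O$ from Lemma 4.2, in setting (A) or (B), for the left-most path from the origin. In setting (B), identify $O$ with $\mathbb R\times O$. Call an open rectangle $Q\subset\mathbb R\times(0,\infty)$ *live* if the time projection of $(N_0\cap Q)\setminus O$ has positive Lebesgue measure. A live rectangle exists.

Let $Q$ be live and let $\varepsilon>0$. By (F3) and Fubini's theorem, for almost every $t$ each point of $\xi^0_t$ is entered by a rational left-most path and by a rational right-most path. So some rational $l$ spends positive time in $(N_0\cap Q)\setminus O$. Once $l$ has entered a point of $N_0$ at a positive time, it stays in $N_0$ by hopping.

Proposition 5.2 now gives an arbitrarily short marked $I$ such that $l$ lies in $N_0$ during $I$ and spends positive time in $Q\setminus O$ during $J(I)$. Take a sufficiently small rectangle $Q'$ around $(l(t_1),t_1)$, where $t_1\in J(I)$ is a density point of these times and $(l(t_1),t_1)\in Q$. Then $Q'$ is live and $\overline{Q'}\subset Q$. By (M),
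$$\xi^0_t\cap(x,x+\varepsilon)\ne\emptyset\quad\text{for all }(x,t)\in\overline{Q'}.$$

The mirror argument, with right-most paths, gives the same with $(x-\varepsilon,x)$. Alternate the two steps, with $\varepsilon\to0$. The limit point lies in $N_0\setminus O$ and is isolated from neither side. So it has type (n,p). This completes the proof of Theorem 2. ∎

**Proof of Theorem 1.** Groups (3)–(6) follow from Theorem 2, and the countable types are known.

Types (p,p) and (o,pp) differ from the types $(1,1)$ and $(0,2)$ of $\mathcal W^l$ only by points of groups (3)–(6). So they have dimension $3/2$.

The $(1,2)$ points of $\mathcal W^l$ consist of the types (p,pp)$_l$ and (p,pp)$_r$, together with points of groups (2), (4) and (5). So the union of these two types has dimension $1$. Their dimensions are constant by ergodicity under time shifts, and equal by reflection.

Finally, type (o,p) is the complement of a Lebesgue-null set. ∎

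## 7. Proof of Theorem 4

We state the conjecture after rotation by $180^\circ$. Let $z=(x,t)$ have type (p,·), (l,·), (r,·) or (n,·). By [SSS, Theorems 1.11 and 1.12(a)], there are extended left-most and right-most paths $l^*,r^*$ entering $z$, unique near $z$. Every net path $\pi$ entering $z$ satisfies
$$l^*\le\pi\le r^*\quad\text{on some interval }[t-\varepsilon,t].\tag{7.1}$$
By definition, $r^*$ is the maximal net path from its starting point that stays weakly to the left of a dual left-most path $\hat l$ through $z$. Its *reflection times* are the times at which it meets $\hat l$ at a separation point. Conjecture 1.14 asserts that, a.s. for all such $z$, we have $r^*=l^*$ at all reflection times in some interval $[t-\varepsilon,t]$.

Use the construction of Section 5. Call a good interval $I$ *doubly marked* if $S$ meets both $Z_I$ and $Z'_I$. Given $\mathcal W^l$, these events are independent and have probability at least $ch$. For large $n$, any fixed open subinterval of $[0,v]$ contains at least $c'/h$ good intervals of generation $n$. By the second Borel–Cantelli lemma, it contains infinitely many doubly marked intervals.

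Choose doubly marked intervals $I_k=[s_k,u_k]$ with $I_{k+1}\subset(c_{I_k},u_k)$. Let $t$ be their common point, and put $z=(l(t),t)$. Pick $w_k\in S\cap Z_{I_k}$ and $w'_k\in S\cap Z'_{I_k}$, and let $t_k\uparrow t$ be the time of $w'_k$.

Let $\pi$ follow $l$ and take the branch at every $w_k$, rejoining $l$ at time $c_{I_k}$. Since the net is closed, $\pi\in\mathcal N$. It passes through every $w'_k$ and enters $z$.

By the definition of $Z'_{I_k}$, we have $l_{w'_k}(t)>l(t)$. These points belong to $\xi^0_t$, and they converge to $l(t)$ by Lemma 2.2. Hence $z$ has type (l,·).

The path $\hat l$ passes through $z$ and cannot cross $l_{w'_k}$. Therefore $\hat l(t_k)\le l_{w'_k}(t_k)=\pi(t_k)$. For large $k$, (7.1) gives
$$\pi(t_k)\le r^*(t_k)\le\hat l(t_k)\le\pi(t_k).$$
So $r^*$ meets $\hat l$ at the separation point $w'_k$, and $t_k$ is a reflection time. But (7.1), applied to $l$, gives
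$$l^*(t_k)\le l(t_k)<\pi(t_k)=r^*(t_k)$$
for large $k$. The conjecture fails at $z$. ∎

## 8. Proof of Theorem 3

We first work with the backbone $N=N_{-\infty}$, and write $\xi_t=\xi^{-\infty}_t$. We use three further facts.

- Each $\xi_t$ is a Poisson process of intensity $2$, and the law of $N$ is invariant under time reversal [SS, Proposition 1.15].
- The components of $\mathbb R^2\setminus N$, which we call *faces*, have the form $\{(x,t):b<t<e,\ r(t)<x<l(t)\}$. Here $r\in\mathcal W^r$ and $l\in\mathcal W^l$ start at a separation point at time $b$ and first meet at time $e$ [SSS, Propositions 2.6 and 3.5].
- For fixed $T$ and compact $\Lambda\subset\mathbb R\times(T,\infty)$, the laws of $N_T\cap\Lambda$ and $N\cap\Lambda$ are equivalent [SSS, proof of Proposition 3.6].

The drifts of $r$ and $l$ make $e$ finite. We call the birth time $b$ and the death time $e$ the *endpoints* of the face $M$, and $\lambda(M)=e-b$ its *lifetime*.

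Let $\mathcal M$ be the set of faces contained in $[-\rho,\rho]^2$, for an integer $\rho$. Any compact set lies between two backbone paths. By Lemma 2.2 and the local finiteness of $\xi_t$ at rational times, the faces that meet it have a bounded union. So they all belong to $\mathcal M$ when $\rho$ is large.

**Lemma 8.1.** Fix $A>0$ and $\delta\in(0,1/2)$. Almost surely, for all sufficiently small $h$:

1. At most 16 faces of $\mathcal M$ with lifetime at least $h$ have an endpoint in any given interval of length $h^{5/6}$.
2. No two distinct faces $M,M'\in\mathcal M$ with $\lambda(M')=h$ and $\lambda(M)\ge h^{1-\delta}$ have endpoints within distance $Ah$ of each other.

Moreover, $\xi_t$ is Lebesgue-null for every $t$.

*Proof.* Let $\eta=2^{-n}$. We write $\lesssim$ for inequality up to a constant times a power of $n$. *Cell* $j$ is $[j\eta,(j+1)\eta)$. For $|j\eta|\le\rho+1$, put $\zeta_j=\xi_{j\eta}\cap[-\rho-1,\rho+1]$.

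By Poisson tails and Borel–Cantelli, for large $n$ every $\zeta_j$ has at most $n$ points. With Lemma 2.2, this proves the last assertion.

Call a gap between consecutive points of $\zeta_j$ *short* if its length is at most $n^2\sqrt\eta$. Define two events, each of which includes the condition $\#\zeta_j\le n$.

- $G^k_j$ is the event that $\zeta_j$ has at least $k$ short gaps. Then $\mathbb P(G_j^k)\lesssim\eta^{k/2}$.
- $H_j$ is the event that $B(y,j\eta)$ occurs, at scale $\eta$, for some $y\in\zeta_j$. It lies in $\mathcal F_{(j+2)\eta}$, and $\mathbb P(H_j\mid\mathcal F_{j\eta})\lesssim\eta^{1/2}$ by Lemma 2.1.

Let $n$ be large, and suppose that a face of $\mathcal M$ with lifetime at least $4\eta$ is born in cell $j$. Take a backbone path $\pi$ through its bottom point. The left-right pair from $(\pi(j\eta),j\eta)$ encloses the face, so $H_j$ occurs. By Lemma 2.2, the face also gives a short gap at each grid time at which it is alive, up to any fixed number of cells later.

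*Part 1.* Suppose that nine such faces are born in an interval of length $\eta^{4/5}$. If three are born in one cell $j$, then $G^3_{j+1}$ occurs. Otherwise the births occupy at least five cells. Then $H_{j_1}\cap H_{j_2}\cap H_{j_3}$ occurs for three indices whose pairwise differences are between $2$ and $\eta^{-1/5}+1$.

The total probability of these events is $\lesssim\eta^{-1-2/5}\eta^{3/2}=\eta^{1/10}$, which is summable in $n$. So eventually there are at most eight such births. By time reversal, there are at most eight such deaths. Taking $4\eta\le h<8\eta$ proves part 1.

*Part 2.* By time reversal, we may assume that the endpoint of $M$ in question is its birth. Take $4\eta\le h<8\eta$. The two faces are born in cells $j\le j'\le j+8A+9$. If $j'\le j+1$, then $G^2_{j+2}$ occurs. Otherwise $H_j\cap H_{j'}$ occurs. Either event lies in $\mathcal F_{(j'+2)\eta}$ and has probability $\lesssim\eta$.

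At time $(j'+2)\eta$, the face $M$ occupies one of at most $n$ short gaps. The right-most path from the left end of this gap and the left-most path from its right end then stay apart for a further time $\eta^{1-\delta}$. Until they meet, their distance is a Brownian motion with negative drift. So this has conditional probability $\lesssim\eta^{\delta/2}$.

There are $O(\eta^{-1})$ choices of $(j,j')$. The total probability is $\lesssim\eta^{\delta/2}$, which is summable. ∎

**Lemma 8.2.** Almost surely, every $z=(x,t)\in N$ that is not isolated in $\xi_t$ has arbitrarily small relatively open neighbourhoods in $N$ with at most two boundary points.

*Proof.* Choose $\rho$ so that $\mathcal M$ contains all faces that meet a neighbourhood of $z$. Since $\xi_t$ is null and $x$ is not isolated, infinitely many faces of $\mathcal M$ are alive at time $t$. By part 1 of Lemma 8.1, only finitely many faces of $\mathcal M$ have lifetime above any positive level. Part 2 then shows that $t$ is not an endpoint of a face of $\mathcal M$.

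Let $0<d(M)\le D(M)$ be the distances from $t$ to the two endpoints of $M\in\mathcal M$. Call $\tau>0$ *free* if it lies in no interval $[d(M),D(M)]$.

*Claim: free values have positive Lebesgue measure in every interval $(0,\tau_0)$.*

Suppose not. Since $D(M)-d(M)\le\lambda(M)$, for all small $\tau$ we have
$$\tau\le\sum_{d(M)\le\tau}\lambda(M).$$
By part 1, at most 32 terms of this sum are at least $\tau^{6/5}$. For $h\le\tau^{6/5}$, the terms in $[h,2h)$ contribute at most $C\tau h^{1/6}$. So the terms below $\tau^{6/5}$ contribute $o(\tau)$ in total. Hence, for small $\tau$,
$$\psi(\tau):=\max\{\lambda(M):d(M)\le\tau\}\ge\tau/64.$$

The function $\psi$ is a nondecreasing step function that tends to zero at $0$. So there are faces $M_k$ such that $d_k=d(M_k)$ and $h_k=\lambda(M_k)$ decrease strictly to zero, and $\psi=h_{k+1}$ on $[d_{k+1},d_k)$. Thus
$$d_{k+1}<d_k\le64h_{k+1}.$$

Choose $\delta$ with $(1-\delta)^{16}>5/6$. Part 2, with $A=128$, gives $h_k\le h_{k+1}^{1-\delta}$ for large $k$. Put $h=h_{k+16}$. The 17 faces $M_k,\dots,M_{k+16}$ have lifetime at least $h$. Each has an endpoint whose distance from $t$ is at most
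$$d_k\le64h_k\le64h^{(1-\delta)^{16}}=o(h^{5/6}).$$
This contradicts part 1 and proves the claim.

Now choose a small free $\tau$ for which $\xi_{t-\tau}$ is locally finite. This is possible because almost every time has that property. Since $\tau$ is free, a face of $\mathcal M$ that is alive at either of the times $t\pm\tau$ is alive throughout $[t-\tau,t+\tau]$.

Let $\pi$ be a backbone path through $z$. At time $t-\tau$, it lies between two adjacent faces. Both belong to $\mathcal M$ and survive past time $t+\tau$. Their facing boundaries satisfy $l\le\pi\le r$, coincide at time $t-\tau$, and stay close to $z$ by Lemma 2.2.

No face lies between $l$ and $r$ at time $t+\tau$, since it would already lie between them at time $t-\tau$. As $\xi_{t+\tau}$ is null, it follows that $l(t+\tau)=r(t+\tau)$. Therefore
$$\{(y,s)\in N:|s-t|<\tau,\ l(s)\le y\le r(s)\}$$
is the required neighbourhood. ∎

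**Completion of the proof.** The conclusion of Lemma 8.2 is a local property of the closed set $N$. By equivalence of laws, it holds for $N_T$ in $\mathbb R\times(T,\infty)$, for every rational $T$.

Consider next a point $z=(x,t)\in N_T$, with $t>T$, that is isolated in $\xi^T_t$. Its neighbourhood is described by [SSS, Proposition 3.11(c)–(e)]. Near $z$, the set $N_T$ consists of three arms if $z$ is a meeting or separation point, and of two arms otherwise. Each arm lies on one side of time $t$, between the facing boundaries of two components of the complement. These boundaries touch at $z$ and at a sequence of times tending to $t$.

With two arms, one touching point on each arm cuts off a small neighbourhood of $z$. With three arms, every point other than $z$ that is sufficiently close to $z$ is cut off by $z$ and one touching point of its own arm.

Finally, let $s<u$ be arbitrary and let $z=(x,t)\in N_s$ with $s<t<u$. Choose a rational $T\in(s,t)$. After time $T$ we have $N_s\subset N_T$, so the cuts above also cut $N_s$. Thus some neighbourhood of $z$ contains no 3-connected point other than possibly $z$, and $z$ can be 3-connected only if it is a meeting or separation point. Since $N_s$ is closed, local finiteness follows. ∎
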